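\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Hankel operators and a beta integral]{Diagonalization of Hankel operators\\ by a beta integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the explicit diagonalization of the Hankel operators of Mehler, Magnus, Rosenblum and Yafaev. It compares scalar products of the functions $x^{s-1/2}e^{-x/2}$ with one beta integral, which we evaluate from scratch. No commuting operator and no eigenfunction expansion theorem is used. All admissible values of the parameter are covered, including those that produce eigenvalues.
\end{abstract}

\maketitle

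\section{Introduction}

{\bf 1.1.}
To a function $a$ on the half-line one associates the Hankel operator
\[
(Af)(x)=\int_0^\infty a(x+y)f(y)\,dy
\]
in $L^2(\R_+)$. Our kernels are real and satisfy $|a(x)|\le Cx^{-1}$, so $A$ is self-adjoint and, by Hilbert's inequality, bounded.

Put $\lambda(k)=\pi/\cosh\pi k$. We say that real functions $\psi_k(x)$, continuous in $k,x>0$, {\it diagonalize} $A$ if the following two properties hold.
\begin{itemize}
\item[(i)] The operator $(Uf)(k)=\int_0^\infty\psi_k(x)f(x)\,dx$ extends from $C_0^\infty(\R_+)$ to a bounded operator in $L^2(\R_+)$. It annihilates the eigenvectors of $A$, maps their orthogonal complement unitarily onto $L^2(\R_+)$, and satisfies $UA=\lambda U$.
\item[(ii)] $\int_0^\infty a(x+y)\psi_k(y)\,dy=\lambda(k)\psi_k(x)$ for all $k,x>0$.
\end{itemize}
Apart from eigenvalues, the spectrum of such an operator is simple, absolutely continuous and equal to $[0,\pi]$.

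The oldest example goes back to F.~Mehler \cite{Me}:
\begin{equation}\label{M}
a(x)=(x+2)^{-1},\qquad \psi_k(x)=\sqrt{k\tanh\pi k}\;P_{-1/2+ik}(x+1).
\end{equation}
W.~Magnus \cite{Ma} studied the kernel $x^{-1}e^{-x/2}$. It is the case $\beta=0$ of the family diagonalized by M.~Rosenblum \cite{Ro}:
\begin{equation}\label{R}
\begin{split}
a(x)&=\Gamma(1+\beta)\,x^{-1}W_{-\beta,1/2}(x),\qquad \beta\in\R\setminus\{-1,-2,\ldots\},\\
\psi_k(x)&=\pi^{-1}\sqrt{k\sinh2\pi k}\;|\Gamma(1/2+\beta+ik)|\;x^{-1}W_{-\beta,ik}(x).
\end{split}
\end{equation}
A further example was discovered by D.~R.~Yafaev \cite{Ya}:
\begin{equation}\label{Y}
a(x)=\sqrt{8/x}\,K_1(\sqrt{8x}),\qquad
\psi_k(x)=2\pi^{-1}\sqrt{k\sinh2\pi k}\;x^{-1/2}K_{2ik}(\sqrt{8x}).
\end{equation}
Here $P$, $W$ and $K$ are the Legendre, Whittaker and MacDonald functions \cite{BE}. Eigenvalues occur only in case \eqref{R} with $\beta<-1/2$. The diagonalization of these three operators is the main result of \cite{Ya} (Propositions~3.1, 4.1 and 4.2 there). We prove it in Theorems~\ref{TR} and \ref{TM}.

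\medskip

{\bf 1.2.}
Earlier proofs obtain property (i) from another spectral problem. In \cite{Ro} and \cite{Ya} this is a singular Sturm--Liouville operator $L$. The commutation of $L$ with $A$, established in \cite{Ya}, is a short computation. The work comes afterwards: for each kernel one chooses a self-adjoint realization of $L$, reduces it to a Schr\"odinger operator, invokes the expansion theorem, and finds the normalization and $\lambda$ from asymptotics. T.~Kalvoda and P.~\v S\v tov\'\i\v cek \cite{KS} treat the matrix form of \eqref{R} using a commuting Jacobi matrix and the known orthogonality relations for continuous dual Hahn and Wilson polynomials. The short argument of A.~Montes-Rodr\'\i guez and J.~A.~Virtanen \cite{MV} concerns $\beta=0$ and takes the theory of the Mehler--Fock transform, that is, example \eqref{M}, as known.

We use no auxiliary spectral problem. Up to constant factors, the family
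\begin{equation}\label{f}
f_s(x)=x^{s-1/2}e^{-x/2},\qquad s>0,
\end{equation}
is closed under convolution. For kernel \eqref{R} this makes both $(f_s,f_t)$ and $(Af_s,f_t)$ quotients of gamma functions. They turn out to be values of the beta integral of L.~de~Branges \cite{dB} and J.~A.~Wilson \cite{Wi}. This gives the Parseval identity, the function $\lambda$ and the eigenvalues at the same time. Examples \eqref{M} and \eqref{Y} then follow from the case $\beta=0$ by passing from $B^*B$ to $BB^*$. The analytic tools are Cauchy's theorem and uniqueness for the Fourier, Laplace and Mellin transforms.

Several ingredients are borrowed. T.~H.~Koornwinder \cite{Ko} deduced the de~Branges--Wilson integral from the Plancherel theorem for the Jacobi transform (see also Yu.~A.~Neretin \cite{Ne}). We go in the opposite direction, for the Whittaker transform, and observe that the fourth parameter of the integral accounts for the Hankel operator. Mellin--Barnes representations are used, with heuristic proofs of orthogonality and completeness, for multivariate Whittaker functions in \cite{BDK}. Evaluating beta integrals by a recurrence in a parameter is a known technique \cite{As,KM}, and the point masses of subs.~2.3 go back to \cite{Wi}. Factoring a positive Hankel operator and exchanging the factors is also standard; see \cite{Wid,PY}.

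Section~2 contains the method and the beta integral. Kernel \eqref{R} is treated in Section~3, and kernels \eqref{M} and \eqref{Y} in Section~4. Section~5, which is not needed for the proofs, comments on the other statements of \cite{Ya}.

\section{Beta integral method}

{\bf 2.1.}
Let $A$ and $\Lambda$ be bounded operators in two Hilbert spaces. Let $\{f_s\}$ and $\{\hat f_s\}$ be total families in these spaces (their linear spans are dense), and suppose that
\begin{equation}\label{gram}
(f_s,f_t)=(\hat f_s,\hat f_t),\qquad (Af_s,f_t)=(\Lambda\hat f_s,\hat f_t)
\end{equation}
for all $s,t$. By the first equality, $f_s\mapsto\hat f_s$ extends to a unitary operator $V$. By the second, $A=V^*\Lambda V$. This is how we shall obtain property (i).

Property (ii) follows from (i) whenever
\begin{equation}\label{bd}
|\psi_k(x)|\le Cx^{-1/2},\qquad x>0,
\end{equation}
locally uniformly in $k>0$. Indeed, for $h\in C_0^\infty(\R_+)$ we have $U^*h=\int\psi_kh(k)\,dk$. Fubini's theorem turns $AU^*h=U^*(\lambda h)$ into
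$\int(A\psi_k-\lambda(k)\psi_k)h(k)\,dk=0$. The expression in parentheses is continuous in $(k,x)$, so it vanishes.

\medskip

{\bf 2.2.}
The family $\hat f_s$ will be built from the even functions
\[
g_s(z)=\Gamma(s+z)\Gamma(s-z).
\]
They satisfy
\begin{equation}\label{g}
g_{s+1}(z)=(s^2-z^2)g_s(z),\qquad g_{1/2}(z)=\pi/\cos\pi z,
\end{equation}
so that $g_{1/2}(ik)=\lambda(k)$. By Stirling's formula, $g_s(z)=O(|z|^{2s-1}e^{-\pi|\Im z|})$ at infinity in vertical strips. By Euler's product,
\begin{equation}\label{lim}
\frac{g_s(ik)}{\Gamma(s)^2}=\prod_{n=0}^\infty\Big(1+\frac{k^2}{(s+n)^2}\Big)^{-1}\uparrow1\quad\text{as } s\to\infty .
\end{equation}
Let $\sigma$ be the measure $\pi^{-2}k\sinh(2\pi k)\,dk$ on the ray $z=ik$, $k>0$. For positive $s,t,b,d$ we claim that
\begin{align}
\int g_sg_tg_b\,d\sigma&=\Gamma(s+t)\Gamma(s+b)\Gamma(t+b)=:G,\label{B3}\\
\int g_sg_tg_bg_d\,d\sigma&=G\,\frac{\Gamma(s+d)\Gamma(t+d)\Gamma(b+d)}{\Gamma(s+t+b+d)}.\label{B4}
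\end{align}

Write $F=g_sg_tg_bg_d$ and $\Pi(z)=(s+z)(t+z)(b+z)(d+z)$. The function
\[
\Pi(z)F(z)\sin2\pi z=\sin2\pi z\prod_{r=s,t,b,d}\Gamma(r+1+z)\Gamma(r-z)
\]
is holomorphic and decays exponentially in the strip $-1\le\Re z\le0$. It changes sign under $z\mapsto-1-z$. Hence its integral over the line $\Re z=-1/2$ is zero, and so is its integral over $\Re z=0$. Only the odd part $zQ(z)$ of $\Pi(z)$ contributes to the latter, which gives
\[
\int QF\,d\sigma=0 .
\]
Here $Q$ is an even quadratic polynomial with leading coefficient $s+t+b+d$. Since $\Pi(-d)=0$, we have $Q(d)=\Pi(d)/(2d)$, and therefore
\[
Q(z)=(s+d)(t+d)(b+d)-(s+t+b+d)(d^2-z^2).
\]
In view of \eqref{g}, the shift $d\mapsto d+1$ thus multiplies the left side of \eqref{B4} by $(s+d)(t+d)(b+d)/(s+t+b+d)$. It multiplies the right side by the same factor. So the ratio $R$ of the two sides is periodic in $d$.

Divide both sides of \eqref{B4} by $\Gamma(d)^2$ and let $d\to\infty$. By \eqref{lim} and the relation $\Gamma(d+r)\sim d^r\Gamma(d)$, they tend to the corresponding sides of \eqref{B3}. A periodic function with a limit is constant. Hence $R$ does not depend on $d$ and equals the ratio of the two sides of \eqref{B3}. Being symmetric in $s,t,b,d$, it depends on none of them. Taking $s=t=b=1/2$ in \eqref{B3}, we find
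\[
R=2\pi\int_0^\infty\frac{k\sinh\pi k}{\cosh^2\pi k}\,dk=2\int_0^\infty\frac{dk}{\cosh\pi k}=1 .
\]
This proves the formulas of de~Branges and Wilson.

\begin{lemma}\label{L1}
Identities \eqref{B3} and \eqref{B4} hold for all $s,t,b,d>0$.
\end{lemma}

\medskip

{\bf 2.3.}
We shall take $b=\beta+1/2$ and $d=1/2$, so we must allow any real $b\ne-1/2,-3/2,\ldots$. Let $p_1,\ldots,p_N$ be the positive terms of the sequence $p_n=1-b-n$, $n\ge1$. There are none if $b\ge0$. On $Z=i\R_+\cup\{p_1,\ldots,p_N\}$ define the positive measure
\[
\rho=g_b\,\sigma+\sum_{n=1}^Nr_n\delta_{p_n},\qquad r_n=\frac{2p_n}{(n-1)!\,\Gamma(2p_n+n)} .
\]
We need the identities
\begin{equation}\label{B}
\int g_sg_t\,d\rho=G,\qquad
\int g_{1/2}\,g_sg_t\,d\rho=G\,\frac{\Gamma(s+\frac12)\Gamma(t+\frac12)\Gamma(b+\frac12)}{\Gamma(s+t+b+\frac12)} .
\end{equation}
For $b>0$ they are contained in Lemma~\ref{L1}. To continue them in $b$, put
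\[
m(z)=2z\cos\pi z\,\frac{\Gamma(b+z)}{\Gamma(1-b+z)}=\frac2\pi\,z\cos\pi z\,\sin\pi(b-z)\,g_b(z).
\]
The first expression shows that the only poles of $m$ in $\Re z\ge0$ are the points $p_n$, with residues $r_n\cos\pi b$. The second shows that
\[
m(ik)+m(-ik)=2\pi^{-1}\cos\pi b\;k\sinh(2\pi k)\,g_b(ik).
\]
Fix $0<c<\min\{s,t\}$, and let $F$ be $g_sg_t$ or $g_{1/2}g_sg_t$. The poles of $g_{1/2}$ are cancelled by the factor $\cos\pi z$ in $m$. Moving the line of integration to $\Re z=0$, we get for $b>-c$
\[
\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}F(z)m(z)\,dz=\cos\pi b\int F\,d\rho .
\]
The left side is holomorphic in $b$ in the half-plane $\Re b>-c$. So are the right sides of \eqref{B} after multiplication by $\cos\pi b$. These functions agree for $b>0$, hence in the whole half-plane. For admissible $b\le0$ we may divide by $\cos\pi b\neq0$, which gives the following result.

\begin{lemma}\label{L2}
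Identities \eqref{B} hold for all real $b\ne-1/2,-3/2,\ldots$ and all $s,t>|b|$.
\end{lemma}

\medskip

{\bf 2.4.}
Suppose that $h\in L^2(\rho)$ is orthogonal to all $g_s$ with $s>|b|$. Fix one such $s$ and put $d\nu=hg_s\,d\rho$. By \eqref{g}, $g_{s+n}/g_s$ is a polynomial in $z^2$ of degree $n$, so $\nu$ annihilates all even polynomials. Up to a power of $k$, the density of $g_s^2\rho$ is $O(e^{-\pi k})$. Hence $\int e^{|z|}\,d|\nu|<\infty$ by the Schwarz inequality. The function
\[
\int\cosh(\tau z)\,d\nu(z)=\sum_{n=1}^N\nu(\{p_n\})\cosh\tau p_n+\int_0^\infty\cos\tau k\;d\nu(ik)
\]
is therefore holomorphic for $|\Im\tau|<1$. All its derivatives vanish at $\tau=0$, so it is identically zero. The last integral is bounded for real $\tau$, and letting $\tau\to+\infty$ shows that every $\nu(\{p_n\})$ is zero. Uniqueness for the cosine transform now gives $\nu=0$. Since $g_s>0$ on $Z$, we conclude that $h=0$.

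\begin{lemma}\label{L3}
The functions $g_s$, $s>|b|$, form a total family in $L^2(\rho)$.
\end{lemma}

\section{Whittaker kernels}

{\bf 3.1.}
Put $b=\beta+1/2$ and $u_z(x)=x^{-1}W_{-\beta,z}(x)$. Then kernel \eqref{R} is $a=\Gamma(b+1/2)u_{1/2}$. We use three textbook facts about $u_z$ (see \cite{BE}, Chapter~6).

First, $|u_{1/2}(x)|\le Cx^{-1}$, while $u_{ik}(x)$ is real, continuous in $(k,x)$ and satisfies \eqref{bd}. Second, at the points $p_n$ one gets Laguerre polynomials:
\begin{equation}\label{lag}
u_{p_n}(x)=(-1)^{n-1}(n-1)!\,e^{-x/2}x^{p_n-1/2}L_{n-1}^{2p_n}(x).
\end{equation}
Third, for functions \eqref{f} we have (\cite{GR}, formula 7.621.11)
\begin{equation}\label{mel}
\int_0^\infty f_s(x)u_z(x)\,dx=\frac{g_s(z)}{\Gamma(s+b)}=:\hat f_s(z),\qquad s>|\Re z| .
\end{equation}
Formula \eqref{mel} is elementary. For $\Re(b+z)>0$ the defining integral
\[
u_z(x)=\frac{x^{z-1/2}e^{-x/2}}{\Gamma(b+z)}\int_0^\infty e^{-xy}y^{b+z-1}(1+y)^{z-b}\,dy
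\]
reduces it to Euler's gamma integral in $x$ and beta integral in $y$. Other values of $b$ follow by analytic continuation.

\medskip

{\bf 3.2.}
Let $s,t>|b|$. Clearly $(f_s,f_t)=\Gamma(s+t)$. Euler's beta integral gives
\[
\int_0^xf_s(y)f_t(x-y)\,dy=\frac{\Gamma(s+\frac12)\Gamma(t+\frac12)}{\Gamma(s+t+1)}\,f_{s+t+1/2}(x).
\]
Integrating this against $a(x)$ and using \eqref{mel} with $z=1/2$, we obtain
\[
(Af_s,f_t)=\Gamma(s+t)\,\frac{\Gamma(s+\frac12)\Gamma(t+\frac12)\Gamma(b+\frac12)}{\Gamma(s+t+b+\frac12)} .
\]
Thus identities \eqref{B}, divided by $\Gamma(s+b)\Gamma(t+b)$, are exactly relations \eqref{gram}, with $\Lambda$ the multiplication by $g_{1/2}$ in $L^2(\rho)$. The family $f_s$ is total by uniqueness for the Mellin transform, and the family $\hat f_s$ is total by Lemma~\ref{L3}. So there is a unitary operator $V:L^2(\R_+)\to L^2(\rho)$ such that
\[
Vf_s=\hat f_s,\qquad A=V^*\Lambda V .
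\]

For bounded $h$ with compact support in $Z$ we have
\begin{equation}\label{V}
(V^*h)(x)=\int u_z(x)h(z)\,d\rho(z).
\end{equation}
Indeed, $|u_z(x)|\le Cx^{-1/2}$ on the support of $h$. By Fubini's theorem and \eqref{mel}, both sides of \eqref{V} have the same integral $\int h\hat f_s\,d\rho$ against every $f_s$, $s>|b|$. Uniqueness for the Mellin transform applies again.

It remains to read off the result. On the ray $i\R_+$ the density of $\rho$ is $w(k)^2$, where $w(k)=\pi^{-1}\sqrt{k\sinh2\pi k}\,|\Gamma(b+ik)|$, and $\Lambda$ is multiplication by the strictly decreasing function $\lambda(k)$. By \eqref{V}, the operator $(Uf)(k)=w(k)(Vf)(ik)$ has the kernel $w(k)u_{ik}(x)=\psi_k(x)$. Each atom $p_n$ gives the eigenvector $u_{p_n}$ with the eigenvalue $g_{1/2}(p_n)=\pi/\cos\pi p_n$, and these vectors span the kernel of $U$. This is property (i), and (ii) follows by subs.~2.1. We have proved Rosenblum's theorem.

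\begin{theorem}\label{TR}
Let $\beta\in\R\setminus\{-1,-2,\ldots\}$. The Hankel operator with kernel \eqref{R} is diagonalized by the functions $\psi_k$ in \eqref{R}. For $\beta\ge-1/2$ it has no eigenvalues. For $\beta<-1/2$ the functions
\[
e^{-x/2}x^{p_n-1/2}L_{n-1}^{2p_n}(x),\qquad p_n=|\beta|+1/2-n,\quad 1\le n<|\beta|+1/2,
\]
form an orthogonal basis of the span of its eigenvectors. The corresponding eigenvalues are $(-1)^n\pi/\sin\pi\beta$.
\end{theorem}

\section{Mehler and MacDonald kernels}

{\bf 4.1.}
In this section $\beta=0$, that is, $b=1/2$. Denote by $A_0$ the Hankel operator with kernel $a_0(x)=x^{-1}e^{-x/2}$ and by $U_0$ the unitary operator given for it by Theorem~\ref{TR}. In cases \eqref{M} and \eqref{Y}, respectively, put
\[
B(x,y)=2^{-1/2}e^{-(x+1)y/2}\qquad\text{and}\qquad B(x,y)=2^{1/2}y^{-1}e^{-y/2-2x/y}.
\]
Then
\[
\int_0^\infty B(x,y)B(x,y')\,dx=a_0(y+y'),\qquad
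\int_0^\infty B(x,y)B(x',y)\,dy=a(x+x').
\]
Three of these four integrals are integrals of an exponential. The fourth is the case $\mu=-1$ of the standard representation (\cite{GR}, formula 3.471.9)
\begin{equation}\label{K}
2K_{\pm\mu}(2\sqrt q)=q^{-\mu/2}\int_0^\infty y^{\mu-1}e^{-y-q/y}\,dy,\qquad q>0 .
\end{equation}

Let $B$ be the integral operator with kernel $B(x,y)$. This kernel is positive, so Tonelli's theorem shows that $B$ is bounded, $B^*B=A_0$ and $BB^*=A$. Both $B$ and $B^*$ are injective, because they are Laplace transforms up to nonvanishing factors and a change of variable. Hence the factor $J$ in the polar decomposition $B=JA_0^{1/2}$ is unitary, and $A=JA_0J^*$.

The operator $U=U_0J^*$ is therefore unitary and satisfies $UA=\lambda U$. For $h\in C_0^\infty(\R_+)$ we have $U^*h=BU_0^*(\lambda^{-1/2}h)$. Since $|\Gamma(1/2+ik)|=\lambda(k)^{1/2}$, the kernel of $U$ is
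\begin{equation}\label{psi}
\psi_k(x)=\pi^{-1}\sqrt{k\sinh2\pi k}\;v_k(x),\qquad v_k(x)=\int_0^\infty B(x,y)u_{ik}(y)\,dy .
\end{equation}
In both cases $\int_0^\infty B(x,y)y^{-1/2}\,dy\le Cx^{-1/2}$. This justifies the interchange of integrals and gives \eqref{bd}. So functions \eqref{psi} diagonalize $A$.

\medskip

{\bf 4.2.}
Formula \eqref{mel} identifies $v_k$. In case \eqref{M}, let $0<x<1$ and expand $e^{-xy/2}$ in powers of $x$. As $y^ne^{-y/2}=f_{n+1/2}(y)$, we get
\[
v_k(x)=2^{-1/2}\sum_{n=0}^\infty\frac{g_{n+1/2}(ik)}{n!^2}\Big(-\frac x2\Big)^n
=2^{-1/2}\lambda(k)P_{-1/2+ik}(x+1),
\]
by the definition $P_\mu(x+1)={}_2F_1(-\mu,\mu+1;1;-x/2)$. The equality of the outer terms extends to all $x>0$ by analyticity.

In case \eqref{Y} we have $\int_0^\infty x^{s-1/2}B(x,y)\,dx=2^{-s}\Gamma(s+1/2)f_s(y)$. Hence
\[
\int_0^\infty x^{s-1/2}v_k(x)\,dx=2^{-s}g_s(ik)=2\int_0^\infty x^{s-1}K_{2ik}(\sqrt{8x})\,dx,\qquad s>0 .
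\]
For the second equality, insert \eqref{K} with $q=2x$ and integrate first over $x$. Uniqueness for the Mellin transform gives $v_k(x)=2x^{-1/2}K_{2ik}(\sqrt{8x})$.

Substituting these two expressions into \eqref{psi} yields the results of Mehler and Yafaev.

\begin{theorem}\label{TM}
The Hankel operators with kernels \eqref{M} and \eqref{Y} have no eigenvalues. They are diagonalized by the functions $\psi_k$ in \eqref{M} and \eqref{Y}, respectively.
\end{theorem}

\section{Finite rank and commutation}

{\bf 5.1.}
The excluded values $\beta=-l$, $l=1,2,\ldots$, are a limiting case. Divide the second identity \eqref{B} by $\Gamma(1+\beta)$ and let $\beta\to-l$ in both identities. Near this point $N=l$, and dominated convergence applies. The multiplier $g_{1/2}/\Gamma(1+\beta)$ tends to zero on $i\R_+$. At $p_n$ it equals $(-1)^{n-1}\Gamma(-\beta)$ and tends to $(-1)^{n-1}(l-1)!$.

With the limiting multiplier, subs.~3.2 applies to the kernel $u_{1/2}=u_{p_l}$. By \eqref{lag}, the Hankel operator with kernel $e^{-x/2}L^1_{l-1}(x)$ therefore has the eigenvectors $u_{p_n}$, $n=1,\ldots,l$, with eigenvalues $(-1)^{n-l}$, and it vanishes on their orthogonal complement. This is Proposition~5.3 of \cite{Ya}.

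\medskip

{\bf 5.2.}
The tool used in \cite{Ya} (Theorem~2.1 there) is the identity
\[
(L_x-L_y)\,a(x+y)=(x-y)\big(-(r+\gamma)a''(r)-2a'(r)+(\alpha r+\beta)a(r)\big),
\]
where $r=x+y$ and $L=-\frac d{dx}(x^2+\gamma x)\frac d{dx}+\alpha x^2+\beta x$. It is obtained by subtracting the coefficients of $L$ at $x$ and at $y$. If its right side vanishes, then two integrations by parts give $LAf=ALf$, provided the boundary terms are zero.

For the three operators above, commutation is now a consequence of the diagonalization. Let $(\alpha,\beta,\gamma)$ be $(0,0,2)$, $(1/4,\beta,0)$ or $(0,2,0)$ in cases \eqref{M}, \eqref{R} or \eqref{Y}. The equations of Legendre, Whittaker and Bessel say that $L\psi_k=(k^2+1/4)\psi_k$ and, in case \eqref{R}, $Lu_{p_n}=(1/4-p_n^2)u_{p_n}$. By Theorems~\ref{TR} and \ref{TM}, the operator $L$ on $C_0^\infty(\R_+)$ thus has a self-adjoint extension for which
\[
A=\pi/\cosh\big(\pi\sqrt{L-1/4}\big).
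\]

The commutator identity is also applied in \cite{Ya}, subs.~5.1, to two types of compact Hankel operators, for which no explicit eigenfunctions are obtained. Our method does not address those operators.

\end{document}
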